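\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathscr H}

\title[A short proof for the fractional Euler--alignment system]
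{A short proof of uniform regularity and of the low Mach number limit
for the fractional Euler--alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the compressible Euler--alignment system with pressure and
alignment of order $2\alpha$, $0<\alpha<1$, in the low Mach number scaling.
Choi and Jung proved that small data in $H^s(\R^d)$,
$s>\frac d2+\max\{1-2\alpha,0\}$, generate unique global strong solutions with
bounds independent of the Mach number. We give a short, self-contained proof of
this theorem which treats all $\alpha$ at once. Every nonlinear term is bounded
by means of one Fourier weight, whose square integrability is exactly the
condition on $s$. The outcome is a single coercivity inequality. In $H^s$ it
gives the uniform bound, and in $L^2$ it gives both the convergence of a
Galerkin scheme and uniqueness. As an application, we recover the low Mach
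number limit of Choi and Jung, without Strichartz estimates and without their
assumptions on the limiting pressure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hydrodynamic limits of the Cucker--Smale flocking model \cite{CS07,HT08} lead to
Euler equations with a nonlocal force that aligns velocities. With a pressure,
and in the low Mach number scaling, they read
\begin{equation}\label{eq:main}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\R^d,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\frac1{\e^2}\nabla p(\rho)
=\rho(x)\int_{\R^d}\phi(x-y)\bigl(u(y)-u(x)\bigr)\rho(y)\,\rd y .
\end{aligned}
\end{equation}
Throughout, $d\ge2$, $0<\e\le1$, and $p(\rho)=\rho^\gamma$ with $\gamma\ge1$.
The weight $\phi(x)=c_{d,\alpha}|x|^{-d-2\alpha}$, $0<\alpha<1$, is the kernel
of $\Lambda^{2\alpha}$, where $\Lambda=(-\Delta)^{1/2}$. As in
\cite{CJ26,DKRT18,ST17}, the singular integral is read as a commutator. With
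$h=\rho-1$, it equals
\[
-\Lambda^{2\alpha}u-\cC(h,u),\qquad
\cC(h,u):=\Lambda^{2\alpha}(hu)-u\Lambda^{2\alpha}h .
\]

For fixed $\e$, small global solutions were constructed by Chen, Tan and Tong
\cite{CTT21} on the torus, and by Bai, Miao, Tan and Xue \cite{BMTX24} in
critical Besov spaces on $\R^d$ when $\alpha>\frac12$. For $\alpha\le\frac12$,
Bai, Tan and Xue \cite{BTX24} obtained global solutions in $H^s(\R^d)$,
$s>\frac d2+1$, from an a priori estimate valid for $s>\frac d2+1-\alpha$. A
local theory for more general systems of this type is given in \cite{Ang26}.
The related two-dimensional compressible Navier--Stokes system with fractional
viscosity is treated in \cite{LLY26} for $\frac12\le\alpha<1$ and $s>1$.

Choi and Jung \cite{CJ26} lowered the threshold to $s>\frac d2+1-2\alpha$ for
$\alpha\le\frac12$, and obtained bounds uniform in $\e$ for all $\alpha$. They
argue separately for $\alpha\le\frac12$ and $\alpha>\frac12$, each time with a
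family of interpolation inequalities and four energy estimates. In the first
range, existence comes from vanishing viscosity and compactness, and uniqueness
from a further relative-energy computation. In the second range, the local
theory is taken from \cite{BMTX24}. Our purpose is to replace all of these steps
by one inequality, Proposition~\ref{prop:coer} below.

In terms of $(h,u)$, the system \eqref{eq:main} is
\begin{equation}\label{eq:hu}
\begin{aligned}
&\pa_th+\nabla\cdot((1+h)u)=0,\\
&\pa_tu+u\cdot\nabla u+\frac\gamma{\e^2}(1+h)^{\gamma-2}\nabla h
+\Lambda^{2\alpha}u+\cC(h,u)=0 .
\end{aligned}
\end{equation}
Let $\bbq=\nabla\Delta^{-1}\nabla\cdot$ and $\bbp=I-\bbq$. The expected limit as
$\e\to0$ is the fractional Navier--Stokes system
\begin{equation}\label{eq:NS}
\pa_tv+\bbp(v\cdot\nabla v)+\Lambda^{2\alpha}v=0,\qquad\nabla\cdot v=0,
\end{equation}
whose pressure $\pi$ is determined by $\nabla\pi=-\bbq(v\cdot\nabla v)$.

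To state the results, put
\[
\beta:=\min\{\alpha,1-\alpha\},\qquad\sigma_\alpha:=s+\beta-1,
\]
and assume that
\begin{equation}\label{eq:s}
s+\alpha+\beta-1>\frac d2 .
\end{equation}
This means $s>\frac d2+1-2\alpha$ and $\sigma_\alpha=s+\alpha-1$ if
$\alpha\le\frac12$, and it means $s>\frac d2$ and $\sigma_\alpha=s-\alpha$ if
$\alpha>\frac12$. As in \cite{CJ26}, a \emph{strong solution} on $[0,T]$ is a
distributional solution with $\rho>0$ and
\[
(h,u)\in C([0,T];H^s),\qquad\nabla h\in L^2(0,T;H^{\sigma_\alpha}),\qquad
\Lambda^\alpha u\in L^2(0,T;H^s).
\]
The main theorem is \cite[Theorem 1.1]{CJ26}.

\begin{theorem}\label{thm:global}
Let $d\ge2$, $0<\alpha<1$, $\gamma\ge1$, and let $s$ satisfy \eqref{eq:s}. There
are constants $\eta_0,C>0$, depending only on $d,\alpha,\gamma,s$, with the
following property. If $0<\e\le1$ and $h_0^\e,u_0^\e\in H^s(\R^d)$ satisfy
\begin{equation}\label{eq:small}
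\frac{\|h_0^\e\|_{H^s}}{\e}+\|u_0^\e\|_{H^s}\le\eta_0,
\end{equation}
then \eqref{eq:main} has exactly one global strong solution
$(\rho^\e,u^\e)=(1+h^\e,u^\e)$ with data $(1+h_0^\e,u_0^\e)$. For every $t\ge0$,
\begin{equation}\label{eq:uniform}
\frac{\|h^\e(t)\|_{H^s}^2}{\e^2}+\|u^\e(t)\|_{H^s}^2
+\int_0^t\Bigl(\frac{\|\nabla h^\e\|_{H^{\sigma_\alpha}}^2}{\e^2}
+\|\Lambda^\alpha u^\e\|_{H^s}^2\Bigr)\rd\tau
\le C\Bigl(\frac{\|h_0^\e\|_{H^s}^2}{\e^2}+\|u_0^\e\|_{H^s}^2\Bigr).
\end{equation}
\end{theorem}

Three observations shorten the proof. First, the two ranges of $\alpha$ are the
same problem: the velocity gains $\alpha$ derivatives and the density gains
$\beta$. Each cubic term in the energy balance contains a velocity, so it gains
$\alpha+\beta$ derivatives. As a result, all nonlinear estimates follow from the
Cauchy--Schwarz inequality and the fact that
$|\xi|^{-\alpha}\jb\xi^{1-s-\beta}\in L^2(\R^d)$, which is \eqref{eq:s}. Second,
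factoring a difference of squares in the symbol of $\cC$ shows that
$\Lambda^{-\alpha}\cC(h,u)$ can be estimated like the product
$h\Lambda^\alpha u$. Third, the resulting coercivity inequality holds in $L^2$
as well as in $H^s$, so no separate local theory is needed.

The general framework is not new. We use the sound-speed variable of Makino, Ukai
and Kawashima \cite{MUK86} (see also \cite{STW03}), which was applied to this
system in \cite{CTT21,BMTX24,BTX24}. The density dissipation comes from a cross
term of Shizuta--Kawashima type \cite{SK85}, as in \cite{BTX24,CJ26,LLY26}. For
$\alpha\le\frac12$, the very multiplier we use appears in the $L^2$ stability
lemma of \cite{CJ26}. That the commutator can be absorbed by the dissipation is
shown at higher regularity in \cite{Ang26,CTT21}. Pointwise symbol bounds are
also used in \cite{CJ26}, and the bounds below belong to the circle of ideas in
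\cite{KP88,Tao01}. Boundedness in a high norm combined with convergence in a low
norm is the classical scheme for hyperbolic systems \cite{Maj84}.

We also treat the limit $\e\to0$, whose study for compressible fluids goes back
to \cite{KM81} and, for ill-prepared data, to \cite{Uka86,DG99}. Let $\Pi\ge0$
be defined by $\Pi(1)=\Pi'(1)=0$ and $\Pi''(\rho)=p'(\rho)/\rho$. Thus
$\Pi(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}$ when $\gamma>1$. Given
a solution $v$ of \eqref{eq:NS}, set
\[
\sH^\e(t):=\int_{\R^d}\Bigl(\frac12\rho^\e|u^\e-v|^2
+\frac{\Pi(\rho^\e)}{\e^2}\Bigr)\rd x .
\]

\begin{theorem}\label{thm:limit}
Let $T>0$, assume \eqref{eq:small} for all $0<\e\le1$, and let $(\rho^\e,u^\e)$
be the solutions of Theorem~\ref{thm:global}.

\textup{(i)} As $\e\to0$, we have $\rho^\e-1\to0$ in $L^\infty(0,T;H^s)$. Every
sequence $\e\to0$ has a subsequence along which $u_0^\e\rightharpoonup u_0$ in
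$H^s$ and
\[
\bbq u^\e\to0,\qquad u^\e\to u\qquad\text{in }L^2(0,T;H^{s-\delta}_{\rm loc})
\quad\text{for all }0<\delta<s .
\]
Here $u\in L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+\alpha})$ is a distributional
solution of \eqref{eq:NS} with datum $\bbp u_0$.

\textup{(ii)} Let $v\in L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^\alpha)$ solve
\eqref{eq:NS} with datum $v_0$, and let $\nabla v\in L^1(0,T;L^\infty)$. If
$\sH^\e(0)\to0$, then $\sup_{[0,T]}\sH^\e\to0$ and $u^\e\to v$ in
$L^2(0,T;\dot H^\alpha)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{CJ26}, except that the assumptions
$\pi\in W^{1,1}(0,T;L^2)$ and $v\cdot\nabla\pi\in L^1(0,T;L^2)$ made there are
not needed. In place of Strichartz estimates we use an elementary case of Kato
smoothing \cite{Kat66}; see \cite{FKKS} for an earlier use of such local decay
in a low Mach number limit.
\end{remark}

Section~\ref{sec:est} contains the coercivity inequality, and
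Section~\ref{sec:global} deduces Theorem~\ref{thm:global} from it. The
application, Theorem~\ref{thm:limit}, is proved in Section~\ref{sec:limit}.

\section{Uniform estimates in the full fractional regime}\label{sec:est}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $D=-i\nabla$. The norm and inner product
of $H^r$, with Fourier weight $\jb\xi^r$, are $\|\cdot\|_r$ and
$(\cdot,\cdot)_r$; the latter is extended by duality when necessary. Constants,
including those implicit in $\ls$, never depend on $\e$. We shall use freely
that
\[
0<\beta\le\alpha,\qquad\alpha+\beta\le1,\qquad s>\tfrac d2\ge1 .
\]

Let $c=\sqrt\gamma$, $\kappa=\frac{\gamma-1}2$, and
$\Phi(h)=c\int_0^h(1+z)^{\kappa-1}\rd z$. Both $\Phi$ and its inverse $\Psi$ are
analytic near $0$ and vanish there. Put
\[
a:=\Phi(h)/\e,\qquad U:=(a,u).
\]
Since $c\rho^\kappa=c+\e\kappa a$, the system \eqref{eq:hu} becomes
\begin{equation}\label{eq:U}
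\pa_tU+\cA_UU=0 .
\end{equation}
Here, for $V=(b,v)$,
\begin{gather*}
\cA_VU:=\frac c\e\cL U+\cB(V,U)
+\bigl(0,\ \Lambda^{2\alpha}u+\cC(\Psi(\e b),u)\bigr),\\
\cL U:=(\nabla\cdot u,\nabla a),\qquad
\cB(V,U):=v\cdot\nabla U+\kappa b\,\cL U .
\end{gather*}
The only singular term is the skew-adjoint Fourier multiplier $\frac c\e\cL$.
Define
\begin{gather*}
\cK U:=\jb D^{2\beta-2}(-\nabla\cdot u,\nabla a),\qquad
\cM:=I+\frac\e{4c}\cK,\\
\cE_r(U):=(\cM U,U)_r,\qquad
\cD_r(U)^2:=\|\nabla a\|_{r+\beta-1}^2+\|\Lambda^\alpha u\|_r^2 .
\end{gather*}
The symbol of $\cK$ is Hermitian, with norm $|\xi|\jb\xi^{2\beta-2}\le1$. Hence
$\cM$ is self-adjoint on $H^r$ and
\begin{equation}\label{eq:equiv}
\tfrac34\|U\|_r^2\le\cE_r(U)\le\tfrac54\|U\|_r^2 .
\end{equation}
Let $\mu(\xi):=|\xi|\jb\xi^{\beta-1}$. Since $\alpha\le1-\beta$ and
$\mu(\xi)\le|\xi|^\alpha$, we have
\begin{equation}\label{eq:chain}
\|\Lambda^\alpha\cK U\|_r\le\|\cK U\|_{r+1-\beta}\le\|\nabla U\|_{r+\beta-1}
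=\|\mu(D)U\|_r\le\cD_r(U).
\end{equation}

\begin{proposition}\label{prop:coer}
There are $\eta,C_0>0$, with $C_0\eta\le\frac1{20}$, such that the following
holds. If $r\in\{0,s\}$, $U\in H^{r+s}$, $\|V\|_s\le\eta$, and
$\cD_s(V)<\infty$, then
\begin{equation}\label{eq:coer}
(\cA_VU,\cM U)_r\ge\frac1{10}\cD_r(U)^2-C_0\,\cD_s(V)\,\|U\|_r\,\cD_r(U).
\end{equation}
\end{proposition}

\subsection{Fourier estimates}

Let $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}\subset(\R^d)^3$, with the measure
$\rd\xi_1\rd\xi_2$, which is invariant under permutations of the $\xi_i$. On
$\Gamma$ we set
\[
\lambda:=\min_i|\xi_i|,\qquad
\omega(\lambda):=\lambda^{-\alpha}\jb\lambda^{1-s-\beta}.
\]

\begin{lemma}\label{lem:weight}
For nonnegative $f_1,f_2,f_3\in L^2(\R^d)$,
\begin{equation}\label{eq:CS}
\int_\Gamma\omega(\lambda)f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)
\ls\|f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}.
\end{equation}
Moreover, if $t_1+t_2+t_3=s$ and each $t_i\le s$, then on $\Gamma$
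\begin{equation}\label{eq:weight}
\Bigl(\frac{\jb\lambda}\lambda\Bigr)^{\alpha}
\prod_{i=1}^3\jb{\xi_i}^{-t_i}\ls\omega(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry we may work in the region where $\lambda=|\xi_3|$. The function
$\omega(|\cdot|)$ belongs to $L^2(\R^d)$: near the origin because $2\alpha<d$,
and at infinity by \eqref{eq:s}. The Cauchy--Schwarz inequality, first in
$\xi_1$ with $\xi_3$ fixed and then in $\xi_3$, gives \eqref{eq:CS}. In the same
region $\frac12|\xi_1|\le|\xi_2|\le2|\xi_1|$, so
\[
\prod_i\jb{\xi_i}^{-t_i}\ls\jb{\xi_1}^{t_3-s}\jb\lambda^{-t_3}
\le\jb\lambda^{-s}.
\]
Since $\alpha\le1-\beta$, this gives \eqref{eq:weight}.
\end{proof}

The next lemma contains the classical Sobolev product rule and its counterpart
for the alignment term.

\begin{lemma}\label{lem:prod}
Let $t_1,t_2\le s$. Then
\begin{align}
\|fg\|_{t_1+t_2-s}&\ls\|f\|_{t_1}\|g\|_{t_2}
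&&\text{if }t_1+t_2\ge0,\label{eq:prod}\\
\|\Lambda^{-\alpha}\cC(h,u)\|_{t_1+t_2-s}&\ls\|h\|_{t_1}\|\Lambda^\alpha u\|_{t_2}
&&\text{if }t_1+t_2\ge\alpha.\label{eq:align}
\end{align}
\end{lemma}

\begin{proof}
Put $t_3=s-t_1-t_2$ and argue by duality against $\varphi\in H^{t_3}$. The
integral $\int fg\varphi$ is a constant multiple of
$\int_\Gamma\hat f(\xi_1)\hat g(\xi_2)\hat\varphi(\xi_3)$, so \eqref{eq:prod}
follows from \eqref{eq:weight} and \eqref{eq:CS}. Similarly,
$\int\Lambda^{-\alpha}\cC(h,u)\cdot\varphi$ is a constant multiple of
\[
\int_\Gamma m\,\hat h(\xi_1)\,\widehat{\Lambda^\alpha u}(\xi_2)\cdot
\hat\varphi(\xi_3),\qquad
m=\frac{|\xi_3|^{2\alpha}-|\xi_1|^{2\alpha}}{|\xi_2|^\alpha|\xi_3|^\alpha}.
\]
Factor the numerator as a difference of squares and use
$\bigl||\xi_3|^\alpha-|\xi_1|^\alpha\bigr|\le|\xi_2|^\alpha$. This gives
\[
|m|\le1+\frac{|\xi_1|^\alpha}{|\xi_3|^\alpha}
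\le1+\Bigl(\frac{\jb\lambda}\lambda\Bigr)^{\alpha}
\frac{\jb{\xi_1}^\alpha}{\jb{\xi_3}^\alpha}.
\]
By \eqref{eq:weight} for the triples $(t_1,t_2,t_3)$ and
$(t_1-\alpha,t_2,t_3+\alpha)$, we get
$|m|\ls\omega(\lambda)\prod_i\jb{\xi_i}^{t_i}$. Now apply \eqref{eq:CS}.
\end{proof}

By \eqref{eq:prod}, multiplication by $f\in H^s$ has norm at most $C\|f\|_s$ on
$H^r$ for $0\le r\le s$. Expanding $G\in\{\Phi,\Psi\}$ in its power series, we
find $\delta_0>0$ such that
\begin{equation}\label{eq:comp}
\|G(f)-G(g)\|_r\ls\|f-g\|_r,\qquad\|\nabla G(f)\|_r\ls\|\nabla f\|_r
\end{equation}
whenever $0\le r\le s$ and $\|f\|_s,\|g\|_s\le\delta_0$. We take $\delta_0$ so
small that also $\|\Psi(f)\|_{L^\infty}\le\frac12$ for such $f$, and we shall
take $\eta\le\delta_0$.

\subsection{Estimates for the quadratic terms}

The multiplier $q$ in the next lemma will be $\jb\xi^{2s}$ or a truncation of
it.

\begin{lemma}\label{lem:quad}
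Let $U,V\in H^s$ with $\cD_s(V)<\infty$. Then
\begin{equation}\label{eq:quad0}
|(\cB(V,U),U)_0|+|(\cB(U,V),U)_0|\ls\cD_s(V)\|U\|_0\cD_0(U).
\end{equation}
Let $q\in C^1(\R^d)$ be real and even, with
$|q|+\jb\xi|\nabla q|\ls\jb\xi^{2s}$. If $q(D)U\in L^2$ and $\cD_s(U)<\infty$,
then
\begin{equation}\label{eq:quads}
|(\cB(V,U),q(D)U)_0|\ls\cD_s(V)\|U\|_s\cD_s(U).
\end{equation}
\end{lemma}

\begin{proof}
We have $\cB(V,U)=\sum_jA_j(V)\pa_jU$, where, for $U'=(a',u')$,
\[
A_j(V)U\cdot U'=v_j\,U\cdot U'+\kappa b\,(u_ja'+au_j').
\]
This trilinear form is symmetric in $(U,U')$, and each of its monomials contains
a velocity component. Give $V$ the frequency $\xi_1$ and the two copies of $U$
the frequencies $\xi_2,\xi_3$. Each of the three pairings is then a finite
linear combination of absolutely convergent integrals
\begin{equation}\label{eq:mono}
\int_\Gamma m_j\,\hat V_k(\xi_1)\hat U_l(\xi_2)\hat U_n(\xi_3),
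\end{equation}
in which at least one of $V_k,U_l,U_n$ is a velocity component. For
$(\cB(U,V),U)_0$ the symbol is $m=\xi_1$. For $(\cB(V,U),q(D)U)_0$, the symmetry
allows us to average over the exchange of $\xi_2$ and $\xi_3$, so we may take
\[
m=q(\xi_3)\xi_2+q(\xi_2)\xi_3=\bigl(q(\xi_3)-q(-\xi_2)\bigr)\xi_2-q(\xi_2)\xi_1 .
\]
The choice $q=1$ gives $m=-\xi_1$ for $(\cB(V,U),U)_0$.

Let $r=0$ in the case of \eqref{eq:quad0} and $r=s$ in the case of
\eqref{eq:quads}. We claim that
\begin{equation}\label{eq:symbol}
|m|\ls|\xi_1|\jb{\xi_1}^{s-1}\jb{\xi_2}^r\jb{\xi_3}^r\jb\lambda^{1-s}.
\end{equation}
For $r=0$ this is clear. For $r=s$ we may assume $|\xi_2|\le|\xi_3|$, and the
mean value theorem gives $|m|\ls|\xi_1|\jb{\xi_2}\jb{\xi_3}^{2s-1}$. It remains
to raise the inequality $\jb{\xi_3}\le2\jb{\xi_1}\jb{\xi_2}/\jb\lambda$ to the
power $s-1$.

Since $|\xi_1|\jb{\xi_1}^{-1}\le\mu(\xi_1)\jb\lambda^{-\beta}$, the bound
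\eqref{eq:symbol} implies
\[
|m|\ls\omega(\lambda)\,\jb{\xi_1}^s\jb{\xi_2}^r\jb{\xi_3}^r\,
\lambda^\alpha\mu(\xi_1).
\]
Choose $i$ so that the $i$th factor in \eqref{eq:mono} is a velocity component,
and use
\[
\lambda^\alpha\mu(\xi_1)\le
\begin{cases}
\mu(\xi_1)\,|\xi_i|^\alpha,&i=2,3,\\
|\xi_1|^\alpha\bigl(\mu(\xi_2)+\mu(\xi_3)\bigr),&i=1.
\end{cases}
\]
Here $\mu$ is subadditive, because it increases with $|\xi|$ while
$\mu(\xi)/|\xi|$ decreases. By \eqref{eq:CS}, the integral \eqref{eq:mono} is
bounded by a constant times
\[
\|\mu(D)V\|_s\|\Lambda^\alpha u\|_r\|U\|_r
+\|\Lambda^\alpha v\|_s\|\mu(D)U\|_r\|U\|_r .
\]
By \eqref{eq:chain}, this is at most $2\cD_s(V)\|U\|_r\cD_r(U)$.
\end{proof}

\subsection{Completion of the estimate}

\begin{proof}[Proof of Proposition~\ref{prop:coer}]
Put $X=\|\nabla a\|_{r+\beta-1}$ and $Y=\|\Lambda^\alpha u\|_r$. Since $\cL$ is
skew-adjoint and $\e\le1\le c$, \eqref{eq:chain} gives
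\begin{align*}
\frac c\e(\cL U,\cM U)_r
&=\frac14\bigl(X^2-\|\nabla\cdot u\|_{r+\beta-1}^2\bigr)\ge\frac14(X^2-Y^2),\\
\bigl((0,\Lambda^{2\alpha}u),\cM U\bigr)_r&\ge Y^2-\frac14XY .
\end{align*}
The linear terms therefore contribute at least $\frac18\cD_r(U)^2$. By
Lemma~\ref{lem:quad},
\[
|(\cB(V,U),U)_r|\le C_0\,\cD_s(V)\|U\|_r\cD_r(U).
\]
For the two remaining terms we use \eqref{eq:prod} with
$(t_1,t_2)=(s,r+\beta-1)$ and \eqref{eq:align} with $(t_1,t_2)=(s,r)$, together
with \eqref{eq:chain} and \eqref{eq:comp}:
\begin{align*}
|(\cB(V,U),\cK U)_r|
&\le\|\cB(V,U)\|_{r+\beta-1}\|\cK U\|_{r+1-\beta}\ls\|V\|_s\cD_r(U)^2,\\
\bigl|\bigl((0,\cC(\Psi(\e b),u)),\cM U\bigr)_r\bigr|
&\le2\|\Lambda^{-\alpha}\cC(\Psi(\e b),u)\|_r\cD_r(U)\ls\|V\|_s\cD_r(U)^2 .
\end{align*}
Taking $\eta$ small gives \eqref{eq:coer}.
\end{proof}

We also need a bound for the nonsingular part
$\cN(U):=\cA_UU-\frac c\e\cL U$. If $\|U\|_s\le\eta$, then Lemma~\ref{lem:prod},
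with $(t_1,t_2)=(s,s-1)$ for $\cB$ and $(s,s)$ for $\cC$, yields
\begin{equation}\label{eq:N}
\|\cL U\|_{s-1}+\|\cN(U)\|_{s-1}\ls\cD_s(U).
\end{equation}

\section{Global well-posedness}\label{sec:global}

We now prove Theorem~\ref{thm:global}, omitting the superscript $\e$. For a
strong solution on $[0,T]$, the functions $\rho$, $1/\rho$ and $u$ are bounded,
and by \eqref{eq:align} the first derivatives of $\rho$ and $\rho u$ in $(t,x)$
are square integrable. By \eqref{eq:N}, the first derivatives of the small
solutions of \eqref{eq:U} considered below are square integrable as well. The
chain rule thus justifies passing between \eqref{eq:main}, \eqref{eq:hu} and
\eqref{eq:U}.

\subsection{Stability}

\begin{lemma}\label{lem:stab}
For $i=1,2$, let $U_i\in C([0,T];L^2)$ satisfy $\|U_i(t)\|_s\le\eta$,
$\cD_s(U_i)\in L^2(0,T)$, and
$\pa_tU_i+\cA_{U_i}U_i=F_i\in L^2(0,T;L^2)$. Then $W=U_1-U_2$ satisfies
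\[
\sup_{[0,T]}\|W\|_0^2\ls
\Bigl(\|W(0)\|_0^2+\int_0^T\|F_1-F_2\|_0^2\,\rd t\Bigr)
\exp\Bigl(C\int_0^T\bigl(1+\cD_s(U_1)^2+\cD_s(U_2)^2\bigr)\rd t\Bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:N}, $W\in H^1(0,T;L^2)$. With $h_i=\Psi(\e a_i)$,
\[
\pa_tW+\cA_{U_1}W=F_1-F_2-R,\qquad
R:=\cB(W,U_2)+\bigl(0,\cC(h_1-h_2,u_2)\bigr).
\]
Lemma~\ref{lem:prod}, with $(t_1,t_2)=(0,s+\beta-1)$ for $\cB$ and $(0,s)$ for
$\cC$, and \eqref{eq:comp} give
\[
\|\cB(W,U_2)\|_{\beta-1}+\|\Lambda^{-\alpha}\cC(h_1-h_2,u_2)\|_0
\ls\|W\|_0\cD_s(U_2).
\]
Together with \eqref{eq:quad0} and \eqref{eq:chain}, this shows that
$|(R,\cM W)_0|\ls\cD_s(U_2)\|W\|_0\cD_0(W)$. Pair the equation with $\cM W$ and
apply Proposition~\ref{prop:coer} with $r=0$:
\[
\frac12\frac\rd{\rd t}\cE_0(W)+\frac1{10}\cD_0(W)^2
\le C\bigl(\cD_s(U_1)+\cD_s(U_2)\bigr)\|W\|_0\cD_0(W)+2\|F_1-F_2\|_0\|W\|_0 .
\]
Young's inequality, \eqref{eq:equiv} and Gr\"onwall's lemma finish the proof.
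\end{proof}

\subsection{Galerkin construction}

Let $U_0=(\Phi(h_0)/\e,u_0)$. By \eqref{eq:comp},
$\|U_0\|_s\ls\|h_0\|_s/\e+\|u_0\|_s$, so we can choose $\eta_0$, independently
of $\e$, such that $\|U_0\|_s\le\eta/2$. Let $P_n$ be the Fourier projection
onto $\{|\xi|\le n\}$, and consider
\[
\pa_tU_n+P_n\cA_{U_n}U_n=0,\qquad U_n(0)=P_nU_0 .
\]
All Sobolev norms are equivalent on $P_nL^2$. By Lemma~\ref{lem:prod} and
\eqref{eq:comp}, this is an ordinary differential equation with a Lipschitz
vector field on the ball $\{\|U\|_s\le\eta\}$ of $P_nL^2$. Since $P_n$ commutes
with $\cM$, Proposition~\ref{prop:coer} with $r=s$ and $V=U=U_n$ gives
\[
\frac12\frac\rd{\rd t}\cE_s(U_n)=-(\cA_{U_n}U_n,\cM U_n)_s
\le-\frac1{20}\cD_s(U_n)^2
\]
as long as $U_n$ stays in this ball. Hence
\begin{equation}\label{eq:bound}
\frac34\|U_n(t)\|_s^2+\frac1{10}\int_0^t\cD_s(U_n)^2\,\rd\tau
\le\frac54\|U_0\|_s^2 .
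\end{equation}
In particular $\|U_n(t)\|_s\le\frac23\eta$, and so $U_n$ is global.

Next, $\pa_tU_n+\cA_{U_n}U_n=F_n$ with $F_n=(I-P_n)\cA_{U_n}U_n$, and
\eqref{eq:N} gives
\[
\|F_n\|_0\ls\e^{-1}n^{1-s}\cD_s(U_n).
\]
For fixed $\e$, it follows that $F_n\to0$ in $L^2(0,\infty;L^2)$. By
Lemma~\ref{lem:stab} and \eqref{eq:bound}, $(U_n)$ is a Cauchy sequence in
$C([0,T];L^2)$ for every $T$. Its limit $U$ has datum $U_0$ and satisfies
\eqref{eq:bound} by Fatou's lemma. By interpolation, $U_n\to U$ in
$C([0,T];H^1)$. Then Lemma~\ref{lem:prod} with $(t_1,t_2)=(1,0)$ and
\eqref{eq:comp} show that $\cA_{U_n}U_n\to\cA_UU$ in $C([0,T];H^{-s})$. Thus $U$
solves \eqref{eq:U}.

\subsection{Time continuity and uniqueness}

Being bounded in $H^s$ and continuous in $L^2$, the function $U$ is weakly
continuous in $H^s$. Fix an even $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$
and $\chi(0)=1$, and let $q_n(\xi)=\jb\xi^{2s}\chi(\xi/n)$. Pair \eqref{eq:U}
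with $q_n(D)U$. The singular term drops out, and \eqref{eq:quads} and
\eqref{eq:align} give
\[
\Bigl|\frac\rd{\rd t}(q_n(D)U,U)_0\Bigr|\ls\cD_s(U)^2
\]
uniformly in $n$. Integrating and letting $n\to\infty$, we obtain
\[
\bigl|\|U(t)\|_s^2-\|U(t')\|_s^2\bigr|\ls\int_{t'}^t\cD_s(U)^2\,\rd\tau,
\qquad0\le t'\le t .
\]
So the norm is continuous, and therefore $U\in C([0,\infty);H^s)$.

Set $h=\Psi(\e a)$. Then $|h|\le\frac12$, and \eqref{eq:comp} and
\eqref{eq:bound} show that $(1+h,u)$ is a global strong solution which satisfies
\eqref{eq:uniform}. After reducing $\eta_0$, we also have
$\|h(t)\|_s\le\delta_0/2$.

Finally, let $(\tilde h,\tilde u)$ be any strong solution on $[0,T]$ with the
same data, and let $[0,t_*]$ be the largest interval on which it agrees with
$(h,u)$. Suppose that $t_*<T$. We have $\|h(t_*)\|_s<\delta_0$ and
$\|U(t_*)\|_s<\eta$. By continuity in $H^s$ and \eqref{eq:comp}, the function
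$\tilde U=(\Phi(\tilde h)/\e,\tilde u)$ satisfies the hypotheses of
Lemma~\ref{lem:stab}, with zero forcing, on some interval $[t_*,t_*+\tau]$. Hence
$\tilde U=U$ there, a contradiction. The proof of Theorem~\ref{thm:global} is
complete. \qed

\section{Low Mach number limit}\label{sec:limit}

We turn to Theorem~\ref{thm:limit}. Time norms are now taken over $(0,T)$, and
constants may depend on $T$. From \eqref{eq:uniform}, \eqref{eq:bound},
\eqref{eq:align} and \eqref{eq:N},
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|U^\e\|_{L^\infty H^s}+\|\Lambda^\alpha u^\e\|_{L^2H^s}
+\|\cN(U^\e)\|_{L^2L^2}\ls1,\\
\|h^\e\|_{L^\infty H^s}+\|\cC(h^\e,u^\e)\|_{L^2L^2}\ls\e .
\end{gathered}
\end{equation}
In particular, $\rho^\e-1\to0$ in $L^\infty H^s$.

\subsection{Ill-prepared data: local decay and compactness}

Let $\hat\psi\in C_c(\R^d)$ and $f\in L^2$, both possibly complex valued. In
polar coordinates,
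\[
(e^{ict\Lambda/\e}f,\psi)_0=\int_0^\infty e^{ict\varrho/\e}k(\varrho)\,\rd\varrho,
\qquad k(\varrho)=\int_{|\xi|=\varrho}\hat f\,\overline{\hat\psi}\,\rd S .
\]
The Cauchy--Schwarz inequality on spheres gives $\|k\|_{L^2}\le C_\psi\|f\|_0$.
By Plancherel's theorem in $t$,
\begin{equation}\label{eq:kato}
\bigl\|(e^{ict\Lambda/\e}f,\psi)_0\bigr\|_{L^2_t(\R)}\le C_\psi\sqrt\e\,\|f\|_0 .
\end{equation}
By \eqref{eq:U} and \eqref{eq:bounds}, the function
$z^\e=a^\e+i\Lambda^{-1}\nabla\cdot u^\e$ is bounded in $L^\infty L^2$, and
$\pa_tz^\e-\frac{ic}\e\Lambda z^\e$ is bounded in $L^1L^2$. Duhamel's formula,
Minkowski's inequality and \eqref{eq:kato} give $(z^\e,\psi)_0\to0$ in
$L^2(0,T)$. This extends to all $\psi\in L^2$ by density. Since
$\bbq u^\e=-\nabla\Lambda^{-1}\operatorname{Im}z^\e$, we conclude that
\begin{equation}\label{eq:Q}
(\bbq u^\e,\psi)_0\to0\quad\text{in }L^2(0,T)\qquad\text{for every }\psi\in L^2 .
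\end{equation}

The projection $\bbp$ removes the pressure from \eqref{eq:hu}:
\begin{equation}\label{eq:proj}
\pa_t\bbp u^\e+\bbp(u^\e\cdot\nabla u^\e)+\Lambda^{2\alpha}\bbp u^\e
=-\bbp\,\cC(h^\e,u^\e).
\end{equation}
So $\pa_t\bbp u^\e$ is bounded in $L^2L^2$. By the Arzel\`a--Ascoli theorem and
a diagonal argument, there is a subsequence along which
$u_0^\e\rightharpoonup u_0$ in $H^s$ and
\begin{equation}\label{eq:P}
(\bbp u^\e-u,\psi)_0\to0\quad\text{in }C([0,T])\qquad\text{for every }\psi\in L^2 .
\end{equation}
The limit is divergence-free, satisfies $u(0)=\bbp u_0$, and belongs to
$H^1(0,T;L^2)\cap L^\infty H^s\cap L^2H^{s+\alpha}$.

For $\zeta\in C_c^\infty(\R^d)$, multiplication by $\zeta$ is compact from $H^s$
to $H^{s-\delta}$. It is therefore a norm limit of finite-rank operators
$f\mapsto\sum_k(f,\psi_k)_0e_k$ with $\psi_k\in L^2$. Hence \eqref{eq:Q},
\eqref{eq:P} and the bound in $L^\infty H^s$ imply that $\bbq u^\e\to0$ and
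$\bbp u^\e\to u$ in $L^2H^{s-\delta}_{\rm loc}$. Taking $\delta=s-1$, we see
that the sequence $u^\e\cdot\nabla u^\e$, which is bounded in $L^2L^2$,
converges weakly there to $u\cdot\nabla u$. The right-hand side of
\eqref{eq:proj} tends to zero by \eqref{eq:bounds}. Thus $u$ solves
\eqref{eq:NS}, and part (i) is proved.

\subsection{Well-prepared data: convergence of the energy}

It suffices to prove part (ii) along any subsequence given by part (i). Since
$\sH^\e(0)\to0$, we have $u_0^\e\to v_0$ in $L^2$, and so $u(0)=v_0$.

We first show that $u=v$. The difference $w=u-v\in L^\infty L^2\cap L^2H^\alpha$
solves
\[
\pa_tw+\Lambda^{2\alpha}w=-\bbp(u\cdot\nabla w+w\cdot\nabla v),\qquad w(0)=0,
\]
and both products on the right belong to $L^1L^2$. As $u$ is bounded and
divergence-free, integration by parts with a spatial cutoff gives
$(u\cdot\nabla w,w)_0=0$ for almost every $t$. Testing with $P_nw$ and letting
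$n\to\infty$, we get
$\|w(t)\|_0^2\le2\int_0^t\|\nabla v\|_{L^\infty}\|w\|_0^2\,\rd\tau$. Hence $w=0$.
In particular, $v$ has the regularity of $u$, and
\begin{equation}\label{eq:env}
\frac12\|v(t)\|_0^2+\int_0^t\|\Lambda^\alpha v\|_0^2\,\rd\tau=\frac12\|v_0\|_0^2 .
\end{equation}

Let $E^\e=\int(\frac12\rho^\e|u^\e|^2+\e^{-2}\Pi(\rho^\e))\,\rd x$. Multiply the
momentum equation by $u^\e$ and the mass equation by
$\e^{-2}\Pi'(\rho^\e)-\frac12|u^\e|^2$. This gives the energy balance
\[
\frac{\rd E^\e}{\rd t}+\|\Lambda^\alpha u^\e\|_0^2
=-(h^\e u^\e,\Lambda^{2\alpha}u^\e)_0-(\rho^\e u^\e,\cC(h^\e,u^\e))_0 .
\]
By \eqref{eq:bounds}, the right-hand side is $O(\e)$ in $L^1(0,T)$. Also,
uniformly in $t$,
\[
\sH^\e=E^\e-\tfrac12\|v\|_0^2-(u^\e-v,v)_0+O(\e).
\]
At $t=0$ this shows that $E^\e(0)\to\frac12\|v_0\|_0^2$. Combining the last two
displays with \eqref{eq:env}, and using $\bbp v=v$, we arrive at
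\begin{align*}
\sH^\e(t)+\int_0^t\|\Lambda^\alpha(u^\e-v)\|_0^2\,\rd\tau
&=E^\e(0)-\tfrac12\|v_0\|_0^2+O(\e)\\
&\quad-(\bbp u^\e(t)-v(t),v(t))_0
-2\int_0^t(\bbp u^\e-v,\Lambda^{2\alpha}v)_0\,\rd\tau .
\end{align*}
The last two terms tend to zero uniformly in $t\in[0,T]$ by \eqref{eq:P}. For
the first we use that $v([0,T])$ is compact in $L^2$, and for the second we use
$\Lambda^{2\alpha}v\in L^2L^2$ and dominated convergence. This proves part (ii).
\qed

\end{document}
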